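\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ray}{\textup{R}_\varepsilon}
\newcommand{\qe}{\textup{q}_\varepsilon}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\d}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of block-radial symmetry breaking]{A short proof of block-radial symmetry breaking\\ for biharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel and Oliveira e Silva showed that the equation
\[\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u\quad\textup{in }\R^d\]
has $k+1$ solutions with different symmetries and strictly ordered energies, provided that $1\le k\le \frac d2$, $2<p<2\frac{d+k}{d+k-2}$, and $\eps>0$ is small. We give a short, self-contained proof of their theorem, for the same exponents and the same class of pseudodifferential operators. No restriction theorem is assumed, and Bessel functions enter only through their decay. The lower bounds for the Rayleigh quotients come from Plancherel's theorem in each block of variables, and the upper bounds from Chebyshev's inequality.
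\end{abstract}

\maketitle

\section{Introduction}

The biharmonic nonlinear Schr\"odinger equation
\begin{equation}\label{eq_NLS}
\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u\quad\textup{in }\R^d\qquad(p>2,\ \eps>0)
\end{equation}
is invariant under rotations, but its solutions of least energy need not be. Lenzmann and Weth \cite{LW21} proved that none of them is radial if $d\ge2$, $2<p<2\frac{d+1}{d-1}$ and $\eps$ is small; see \cite{KR26} for a numerical study in the plane. Mandel and Oliveira e Silva \cite{MOS23} then compared the least energies of \textit{$G_k$-symmetric} functions, that is, functions invariant under
\[G_k:=O(d-k)\times O(k).\]
Their result is governed by the exponents
\begin{equation}\label{eq_exp}
2_\star^k:=2\,\frac{d+k}{d+k-2},\qquad k\in\{1,\ldots,\lfloor d/2\rfloor\}.
\end{equation}
The purpose of this note is to prove it by elementary means.

\medskip

As in \cite{MOS23}, we treat the more general equation
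\begin{equation}\label{eq_gen}
g_\eps(|D|)u=|u|^{p-2}u\quad\textup{in }\R^d,
\end{equation}
where $g_\eps(|D|)$ is a Fourier multiplier of the following type.

\begin{definition}\label{def_adm}
Given $s>\frac d{d+1}$ and $\gamma>1$, we call a family of measurable functions $g_\eps:[0,\infty)\to(0,\infty)$, $0<\eps<1$, \emph{$(s,\gamma)$-admissible} if, with constants that do not depend on $\eps$,
\begin{equation}\label{eq_adm}
g_\eps(r)\cong
\begin{cases}
\eps+|r-1|^\gamma,&\text{if }|r-1|\le\frac12,\\
1+r^{2s},&\text{if }|r-1|\ge\frac12.
\end{cases}
\end{equation}
\end{definition}

Equation \eqref{eq_NLS} corresponds to $g_\eps(r)=(r^2-1)^2+\eps$ and $s=\gamma=2$. Put
\[
\qe(u):=\int_{\R^d}g_\eps(|\xi|)|\widehat u(\xi)|^2\d\xi,\qquad
\Ray^\circ(p):=\inf_{0\ne u\in H^s(\R^d)}\frac{\qe(u)}{\|u\|_p^2}.
\]
A \textit{ground state} is a solution of \eqref{eq_gen} that attains $\Ray^\circ(p)$. Restricting the infimum to $G_k$-symmetric functions, or to radial functions, defines $\Ray^k(p)=\Ray^{d-k}(p)$ and $\Ray^{\textup{rad}}(p)$. We call a function \textit{block-radial} if it is $G_j$-symmetric for some $2\le j\le d-2$. The following is \cite[Theorem 1.2]{MOS23}.

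\begin{theorem}[Mandel--Oliveira e Silva]\label{thm_main}
Let $d\ge2$, $1\le k\le\lfloor d/2\rfloor$ and $2<p<2_\star^k$, and let $g_\eps$ be $(s,\gamma)$-admissible. There is $\eps_0>0$, depending only on $p,d,k,s,\gamma$ and the constants in \eqref{eq_adm}, such that for $0<\eps<\eps_0$
\begin{equation}\label{eq_chain}
\Ray^\circ(p)\vee\Ray^1(p)<\Ray^2(p)<\cdots<\Ray^k(p)
<\min_{k<j\le\lfloor d/2\rfloor}\Ray^{j}(p)\le\Ray^{\textup{rad}}(p)<\infty.
\end{equation}
With the possible exception of $\Ray^1(p)$, all of these infima are attained at nontrivial solutions of \eqref{eq_gen}. Consequently \eqref{eq_gen} has at least $k+1$ different nontrivial solutions, and no ground state is radial or block-radial.
\end{theorem}

If $k=1$, the terms $\Ray^2(p),\ldots,\Ray^k(p)$ are absent from \eqref{eq_chain}. If $k=\lfloor d/2\rfloor$, the minimum is to be read as $\Ray^{\textup{rad}}(p)$.

It is convenient to give the radial class the index $d$. Thus we set $G_d:=O(d)$, $\Ray^d(p):=\Ray^{\textup{rad}}(p)$ and $2_\star^d:=\frac{2d}{d-1}$, in agreement with the formula in \eqref{eq_exp}. Let
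\[
J:=\{1,\ldots,\lfloor d/2\rfloor\}\cup\{d\},\qquad
\alpha_j:=(d+j)\Big(\frac12-\frac1p\Big)=\frac{\frac12-\frac1p}{\frac12-\frac1{2_\star^j}}\quad(j\in J).
\]
The numbers $\alpha_j$ increase strictly with $j$, and $\alpha_j<1$ exactly when $p<2_\star^j$. The chain \eqref{eq_chain} will be read off from the next result.

\begin{theorem}[Lower and upper bounds]\label{thm_bounds}
Let $d\ge2$, $2<p<2_\star^1$ and $j\in J$, and let $g_\eps$ be $(s,\gamma)$-admissible. For $0<\eps\le2^{-\gamma}$,
\begin{align}
\Ray^j(p)&\gtrsim_\beta\eps^{1-\frac\beta\gamma},&&\text{if }j\ne1\text{ and }\beta<1\wedge\alpha_j,\label{eq_lower}\\
\Ray^j(p)&\lesssim\eps^{1-\frac{\alpha_j}\gamma},&&\text{if }j\ne d.\label{eq_upper}
\end{align}
\end{theorem}

The proof of Theorem \ref{thm_main} in \cite{MOS23} has three ingredients. The lower bounds are deduced from the endpoint $G_k$-symmetric Stein--Tomas inequality of \cite{MOS21}, which rests on asymptotic expansions of Bessel functions, weighted restriction estimates in the plane, and weighted Hausdorff--Young and Stein--Weiss inequalities. (Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS26} have since found the whole $G_k$-symmetric restriction range, using a weighted $L^2$ estimate and the two-dimensional restriction theorem.) The upper bounds come from estimating a Knapp example pointwise, on a family of sets located at the maxima of a Bessel function. Existence is derived from \cite{BLSS20} and from the compact embeddings of \cite{L82}.

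We use none of these results. Since the $\alpha_j$ are distinct, the arbitrarily small loss in \eqref{eq_lower} does no harm, and a non-endpoint extension estimate is enough. That estimate has a one-page proof: on a dyadic piece of the sphere, the squared modulus of the extension obeys a pointwise bound, Plancherel's theorem controls its integral over each block of variables, and these three bounds give the required integrability. For \eqref{eq_upper} we never evaluate the trial function. Its second moments show that half of its $L^2$-mass lies in a certain ellipsoid, and H\"older's inequality does the rest. The loss-free asymptotics of \cite[Theorem 1.3]{MOS23} are not needed for Theorem \ref{thm_main}, and we do not reprove them.

The only fact about oscillatory integrals that we need is the classical bound \cite[p.~348]{St93} for the average $\varphi_n(x)$ of $e^{ix\cdot\nu}$ over $\nu\in\Sp^{n-1}$:
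\begin{equation}\label{eq_decay}
|\varphi_n(x)|^2\lesssim(1+|x|)^{1-n}\qquad(x\in\R^n,\ n\ge2).
\end{equation}
Beyond this and basic real analysis, we use the Sobolev and Rellich embedding theorems and the Brezis--Lieb lemma.

\medskip

Several ideas are borrowed. The comparison of rates as $\eps\to0^+$, and the passage from an extension estimate to a lower bound, are due to Lenzmann and Weth \cite{LW21}. The Fourier support of our trial function is essentially the symmetric Knapp set of \cite{MOS21,MOS23}. The pointwise bound \eqref{eq_point} is a localized form of one in \cite[\S2.3]{MOS21}, and Plancherel's theorem on slices is a standard device; compare \cite{AH76}. Combining the decay of radial functions with $L^2$ bounds goes back to Strauss \cite{S77}, and Vilela \cite{V01} obtained radial Strichartz estimates from smoothing estimates in this spirit. The existence argument is the standard one, after Lions \cite{L82} and Brezis--Lieb \cite{BL83}.

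\subsection{Structure of the paper}
Section \ref{sec_bounds} contains the proof of Theorem \ref{thm_bounds} and ends with the deduction of Theorem \ref{thm_main}. Minimizers are constructed in Appendix \ref{app_existence}, for all the relevant symmetry classes at once.

\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\cong Y$ if $X\lesssim Y\lesssim X$. The constant $C$ may depend on dimensions, exponents and the constants in \eqref{eq_adm}, but not on $\eps$, on the scales $\delta$ and $h$ below, or on the function being estimated. The symbols $\wedge$ and $\vee$ stand for minimum and maximum. The Fourier transform is unitary, $\sigma$ denotes surface measure on a unit sphere of any dimension, and
\[\E f(x):=\int_{\Sp^{d-1}}e^{ix\cdot\omega}f(\omega)\d\sigma(\omega)\qquad(x\in\R^d).\]

\section{Lower and upper bounds}\label{sec_bounds}

The two halves of Theorem \ref{thm_bounds} are independent of each other, and we take them in turn.

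\subsection{Lower bounds}

Let $d=m+n$ with $m,n\ge2$. Points of $\R^m\times\R^n$ are written $(y,z)$, and frequencies $(\eta,\zeta)$. Polar coordinates in each block give the slicing formula
\begin{equation}\label{eq_slice}
\int_{\Sp^{d-1}}F\d\sigma=\int_{|\eta|<1}(1-|\eta|^2)^{\frac{n-2}2}\int_{\Sp^{n-1}}F\big(\eta,\sqrt{1-|\eta|^2}\,\nu\big)\d\sigma(\nu)\d\eta.
\end{equation}
For $0<\delta\le1$, consider
\[S_\delta:=\{(\eta,\zeta)\in\Sp^{d-1}:\ \delta/2<|\eta|\le\delta,\ |\eta|\le|\zeta|\}.\]
By \eqref{eq_slice}, we have $\sigma(S_\delta)\lesssim\delta^m$. The following lemma is the main step.

\begin{lemma}\label{lem_scale}
Let $f$ be $O(m)\times O(n)$-symmetric, vanish outside $S_\delta$, and satisfy $\|f\|_{L^2(\Sp^{d-1})}\le1$. If $\frac1{d-2}<t<\frac1{n-1}$, then
\[\int_{\R^d}|\E f|^{2+2t}\lesssim\delta^{(d+n-2)t-2}.\]
\end{lemma}

\begin{proof}
Put $a(y):=(1+|y|)^{1-m}$ and $b(z):=|z|^{1-n}$. On $S_\delta$ we have $|\eta|\cong\delta$ and $|\zeta|\cong1$, so \eqref{eq_decay} gives
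\[|\varphi_m(|\eta|y)|^2\lesssim a(\delta y),\qquad|\varphi_n(|\zeta|z)|^2\lesssim b(z).\]
Since $f$ is symmetric, the factors $e^{iy\cdot\eta}$ and $e^{iz\cdot\zeta}$ in the integral $\E f(y,z)$ may be replaced by their averages $\varphi_m(|\eta|y)$ and $\varphi_n(|\zeta|z)$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq_point}
|\E f(y,z)|^2\lesssim\delta^m a(\delta y)\,b(z).
\end{equation}
By \eqref{eq_slice}, the function $\E f(\cdot,z)$ is a constant multiple of the inverse Fourier transform on $\R^m$ of
\[\eta\mapsto\mathbf 1_{|\eta|<1}\,f(\eta,\zeta)\,|\zeta|^{n-2}\varphi_n(|\zeta|z),\qquad\text{where }|\zeta|=\sqrt{1-|\eta|^2}.\]
Plancherel's theorem and a second use of \eqref{eq_slice} give the first line below. The second line is the same computation with the blocks exchanged:
\begin{align}
\int_{\R^m}|\E f(y,z)|^2\d y&\cong\int_{S_\delta}|f|^2\,|\zeta|^{n-2}|\varphi_n(|\zeta|z)|^2\d\sigma\lesssim b(z),\label{eq_dy}\\
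\int_{\R^n}|\E f(y,z)|^2\d z&\cong\int_{S_\delta}|f|^2\,|\eta|^{m-2}|\varphi_m(|\eta|y)|^2\d\sigma\lesssim\delta^{m-2}a(\delta y).\label{eq_dz}
\end{align}
Now set $W(y,z):=\delta^{2-d-n}|\E f(y/\delta,z/\delta^2)|^2$. As $d+n=m+2n$, the parameter $\delta$ drops out of \eqref{eq_point}--\eqref{eq_dz}, which become
\begin{equation}\label{eq_three}
W(y,z)\lesssim a(y)b(z),\qquad\int_{\R^m}W(y,z)\d y\lesssim b(z),\qquad\int_{\R^n}W(y,z)\d z\lesssim a(y).
\end{equation}
The same change of variables gives $\int|\E f|^{2+2t}=\delta^{(d+n-2)t-2}\int W^{1+t}$, so it remains to show that $\int W^{1+t}\lesssim1$.

Where $|z|\ge1+|y|$, the first bound in \eqref{eq_three} gives $W\lesssim(1+|y|)^{2-d}$. Where $|z|<1+|y|$, it gives $W\lesssim(1+|z|)^{1-m}|z|^{1-n}$. We use these bounds on $W^t$, and integrate the remaining factor $W$ in $z$ on the first region and in $y$ on the second:
\begin{align*}
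\int_{\R^d}W^{1+t}
&\lesssim\int_{\R^m}\frac{a(y)\d y}{(1+|y|)^{(d-2)t}}+\int_{\R^n}\frac{b(z)\d z}{(1+|z|)^{(m-1)t}|z|^{(n-1)t}}\\
&\lesssim\int_0^\infty\frac{\textup{d}r}{(1+r)^{(m-1)t}\,r^{(n-1)t}}.
\end{align*}
The last integral converges because $(n-1)t<1<(d-2)t$.
\end{proof}

Summing over dyadic $\delta$ recovers the non-endpoint part of \cite[Theorem 1.1]{MOS21}.

\begin{proposition}\label{prop_ext}
If $j\in J\setminus\{1\}$ and $q>2_\star^j$, then $\|\E f\|_q\lesssim\|f\|_{L^2(\Sp^{d-1})}$ for all $G_j$-symmetric $f\in L^2(\Sp^{d-1})$.
\end{proposition}

\begin{proof}
If $j=d$, then $f$ is constant and the claim follows from \eqref{eq_decay}. Let $2\le j\le d/2$ and $\|f\|_{L^2(\Sp^{d-1})}\le1$. Split $f$ into two pieces, according to which block of the frequency has the larger norm. After exchanging the blocks for one piece, we may assume that $f$ vanishes unless $|\eta|\le|\zeta|$, where $\zeta\in\R^n$ and $n\in\{j,d-j\}$. Since $j\le n\le d-2$, the number $t_0:=\frac2{d+n-2}$ satisfies
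\[\frac1{d-2}\le t_0<\frac1{n-1},\qquad 2+2t_0\le2_\star^j<q.\]
Fix $t>t_0$ with $t<\frac1{n-1}$ and $2+2t<q$. The exponent of $\delta$ in Lemma \ref{lem_scale} is then positive, so
\[\|\E f\|_{2+2t}\le\sum_{\delta=1,\frac12,\frac14,\ldots}\|\E(f\mathbf 1_{S_\delta})\|_{2+2t}\lesssim1.\]
Together with the trivial bound $\|\E f\|_\infty\lesssim1$, this gives $\|\E f\|_q\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bounds} (Lower bounds)]
We follow \cite[\S4]{LW21}. As $q$ decreases to $p\vee2_\star^j$, the ratio $\theta:=(\frac12-\frac1p)/(\frac12-\frac1q)$ increases to $1\wedge\alpha_j$. Hence we can fix $q$ with $p\vee2_\star^j<q<2_\star^1$ and $\theta\ge\beta$. Note that $d(\frac12-\frac1q)<\frac d{d+1}<s$, so $H^s$ embeds into $L^q$.

Let $u\in H^s(\R^d)$ be $G_j$-symmetric. Write $u=v+w$, where $\widehat v:=\mathbf 1_{||\xi|-1|\le1/2}\,\widehat u$. By \eqref{eq_adm}, we have $\|w\|_q^2\lesssim\|w\|_{H^s}^2\lesssim\qe(u)$. The functions $f_r(\omega):=\widehat u(r\omega)$ are $G_j$-symmetric, and
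\[v(x)=(2\pi)^{-\frac d2}\int_{1/2}^{3/2}\E f_r(rx)\,r^{d-1}\d r.\]
Minkowski's inequality, Proposition \ref{prop_ext} and the Cauchy--Schwarz inequality give
\[
\|v\|_q^2\lesssim\bigg(\int_{1/2}^{3/2}\|f_r\|_{L^2(\Sp^{d-1})}\d r\bigg)^2
\lesssim\qe(u)\int_\R\frac{\textup{d}r}{\eps+|r-1|^\gamma}\cong\eps^{\frac1\gamma-1}\qe(u),
\]
since $\gamma>1$. Thus $\|u\|_q^2\lesssim\eps^{\frac1\gamma-1}\qe(u)$. Moreover $\|u\|_2^2\lesssim\eps^{-1}\qe(u)$, because $g_\eps\gtrsim\eps$. By H\"older's inequality,
\[\|u\|_p^2\le\|u\|_2^{2(1-\theta)}\|u\|_q^{2\theta}\lesssim\eps^{\frac\theta\gamma-1}\qe(u)\le\eps^{\frac\beta\gamma-1}\qe(u),\]
which is \eqref{eq_lower}.
\end{proof}

\subsection{Upper bounds}

The trial function has a Lipschitz Fourier transform, so its second moments can be computed by Plancherel's theorem.

\begin{proof}[Proof of Theorem \ref{thm_bounds} (Upper bounds)]
Let $h:=\eps^{1/\gamma}\le\frac12$. For $\xi=(\eta,\zeta)\in\R^{d-j}\times\R^j$, set
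\[\rho(\xi):=|\eta|^2+\big||\zeta|-1\big|,\qquad\Omega_h:=\{\rho<h\},\qquad\widehat u:=(h-\rho)\vee0.\]
Then $u\in H^s(\R^d)$ is $G_j$-symmetric. On $\Omega_h$ we have $|\zeta|\ge\frac12$, hence $|\zeta|\le|\xi|\le|\zeta|+|\eta|^2$, and so $||\xi|-1|<h$. By \eqref{eq_adm},
\begin{equation}\label{eq_qtrial}
\qe(u)\lesssim\eps\|u\|_2^2.
\end{equation}
Next, $|\Omega_h|\cong h^{1+\frac{d-j}2}\cong|\Omega_{h/2}|$ and $\widehat u\ge h/2$ on $\Omega_{h/2}$, so $h^2|\Omega_h|\lesssim\|u\|_2^2$. Almost everywhere, $|\nabla_\eta\widehat u|^2\le4h\mathbf 1_{\Omega_h}$ and $|\nabla_\zeta\widehat u|^2\le\mathbf 1_{\Omega_h}$. Therefore
\[
\int_{\R^d}\big(h|y|^2+h^2|z|^2\big)|u(y,z)|^2\d y\d z
=h\|\nabla_\eta\widehat u\|_2^2+h^2\|\nabla_\zeta\widehat u\|_2^2\le5h^2|\Omega_h|\le K\|u\|_2^2,
\]
with $K=K(d,j)$. By Chebyshev's inequality, the ellipsoid $T:=\{h|y|^2+h^2|z|^2\le2K\}$ carries at least half of $\|u\|_2^2$. Its volume is $|T|\cong h^{-\frac{d-j}2-j}=h^{-\frac{d+j}2}$, so H\"older's inequality gives
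\[\|u\|_2^2\le2\int_T|u|^2\le2|T|^{1-\frac2p}\|u\|_p^2\cong h^{-\alpha_j}\|u\|_p^2.\]
Inserting this into \eqref{eq_qtrial} proves \eqref{eq_upper}.
\end{proof}

\subsection{The chain of inequalities}

It remains to compare exponents.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $j,\ell\in J$ with $j\le k$ and $j<\ell$. Since $p<2_\star^k$, we have $\alpha_j<1\wedge\alpha_\ell$. Choose $\beta$ strictly between these two numbers. By Theorem \ref{thm_bounds},
\[\frac{\Ray^j(p)}{\Ray^\ell(p)}\lesssim\eps^{\frac{\beta-\alpha_j}\gamma}\to0\qquad\text{as }\eps\to0^+.\]
There are finitely many such pairs, so $\Ray^j(p)<\Ray^\ell(p)$ holds for all of them once $\eps$ is small. The inclusions between the function spaces give $\Ray^\circ(p)\le\Ray^\ell(p)\le\Ray^{\textup{rad}}(p)<\infty$ for every $\ell\in J$, and \eqref{eq_chain} follows.

By Proposition \ref{prop_exist} below, every infimum in \eqref{eq_chain} other than $\Ray^1(p)$ is attained at a solution of \eqref{eq_gen}. The $k+1$ values $\Ray^\circ(p),\Ray^2(p),\ldots,\Ray^k(p),\Ray^{\textup{rad}}(p)$ are distinct, hence so are the corresponding solutions. Finally, $\Ray^\circ(p)<\Ray^\ell(p)$ for every $\ell\in J\setminus\{1\}$, and $\Ray^j(p)=\Ray^{d-j}(p)$ for $2\le j\le d-2$. Thus no ground state is radial or block-radial.
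\end{proof}

\appendix
\section{Existence of minimizers}\label{app_existence}

We recall the Brezis--Lieb lemma \cite{BL83}: if $(u_n)$ is bounded in $L^p$, $1\le p<\infty$, and $u_n\to u$ almost everywhere, then $\|u_n\|_p^p-\|u_n-u\|_p^p\to\|u\|_p^p$.

\begin{proposition}\label{prop_exist}
Let $d\ge2$, $2<p<2_\star^1$ and $0<\eps<1$, and let $g_\eps$ be $(s,\gamma)$-admissible. Then $\Ray^\circ(p)$, and $\Ray^j(p)$ for $j\in J\setminus\{1\}$, are attained at nontrivial weak solutions of \eqref{eq_gen}.
\end{proposition}

\begin{proof}
Let $R$ be the infimum in question, and let $G$ be the trivial group or $G_j$, accordingly. For fixed $\eps$, $\sqrt{\qe}$ is an equivalent Hilbert norm on $H^s$. With $\tau:=d(\frac12-\frac1p)<s$, Sobolev's theorem gives $H^\tau\subset L^p$, so $R>0$. Take $G$-symmetric functions $u_n$ with $\|u_n\|_p=1$ and $\qe(u_n)\to R$. They are bounded in $H^s$.

\smallskip
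\noindent\textit{A nonzero weak limit.}
Let $P$ be the Fourier projection onto $\{|\xi|\le L\}$. Since $\|u_n-Pu_n\|_p\lesssim L^{\tau-s}\|u_n\|_{H^s}$, we can fix $L$ so large that, for all $n$,
\[2^{-p}\le\|Pu_n\|_p^p\le\|Pu_n\|_\infty^{p-2}\|u_n\|_2^2.\]
Also $\|\nabla Pu_n\|_\infty\lesssim_L\|u_n\|_2$ by the Cauchy--Schwarz inequality. Hence there are $c,r>0$ and points $x_n$ such that $|Pu_n|\ge c$ on the ball $B_r(x_n)$.

If $G$ is trivial, we translate $u_n$ so that $x_n=0$. Otherwise $|Pu_n|\ge c$ on $B_r(Ax_n)$ for every $A\in G$. Each block has dimension at least two, so the orbit $Gx_n$ contains a circle of radius at least $|x_n|/\sqrt2$. If $(x_n)$ were unbounded, we could find arbitrarily many disjoint balls among the $B_r(Ax_n)$, contradicting the boundedness of $\|Pu_n\|_2$.

In both cases we pass to a subsequence such that $x_n\to x_\infty$, and $u_n\to u$ weakly in $H^s$ and, by Rellich's theorem, almost everywhere. The limit $u$ is $G$-symmetric. As $v\mapsto Pv(x_\infty)$ is a bounded linear functional on $H^s$, we have $|Pu(x_\infty)|\ge c$. Thus $\lambda:=\|u\|_p^p\in(0,1]$.

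\smallskip
\noindent\textit{The limit is a minimizer.}
Weak convergence, the definition of $R$ and the Brezis--Lieb lemma give
\[R=\qe(u)+\lim_{n\to\infty}\qe(u_n-u)\ge R\big(\lambda^{2/p}+(1-\lambda)^{2/p}\big).\]
Since $p>2$ and $\lambda>0$, this forces $\lambda=1$ and $\qe(u)=R$.

\smallskip
\noindent\textit{The equation.}
By minimality, $g_\eps(|D|)u-R|u|^{p-2}u\in H^{-s}$ annihilates all $G$-symmetric test functions. It is itself $G$-invariant, so averaging an arbitrary test function over $G$ shows that it vanishes; this is the principle of symmetric criticality \cite{P79}. Hence $R^{1/(p-2)}u$ solves \eqref{eq_gen} and attains $R$.
\end{proof}

\end{document}
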